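\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hno}{\mathcal{H}^{N-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ca}{\mathbf{1}}
\newcommand{\restr}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}

\title[A short proof for heterogeneous Cahn--Hilliard functionals]{A short proof of the sharp interface limit of heterogeneous Cahn--Hilliard functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

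\begin{document}

\begin{abstract}
Cristoferi, Deutsch and Pignatelli proved compactness and $\Gamma$-convergence for Cahn--Hilliard functionals with a rough potential whose vector-valued wells depend on the position and may jump. We give a short, self-contained proof of both results. The lower bound is an application of the Gauss--Green formula in each phase. The upper bound comes from one explicit formula, which applies directly to every configuration of finite energy. We need no bound on the Euclidean length of geodesics, no change of variables fixing the wells, and no approximation by regular sets. As a by-product, the relative continuity and doubling assumptions on the potential are removed, and the wells may jump across any finite Caccioppoli partition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the theory of Cahn and Hilliard \cite{CH}, a mixture filling a container $\Omega\subset\R^N$ is described by an order parameter $u\colon\Omega\to\R^M$. In a heterogeneous medium its rescaled free energy is
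\begin{equation}\label{eq:energy}
\F_\e(u)\coloneqq\int_\Omega\left[\frac1\e W(x,u(x))+\e|\nabla u(x)|^2\right]\dd x .
\end{equation}
The potential $W(x,\cdot)\ge0$ vanishes at the two phases $a(x)$ and $b(x)$ that are stable at the point $x$, and $\e>0$ measures the thickness of the layers between them. One wants to identify the surface energy that remains as $\e\to0$.

For potentials independent of $x$, this was done in the scalar case by Modica and Mortola \cite{MM}, Modica \cite{Mod} and Sternberg \cite{Ste}, and in the vectorial case by Fonseca and Tartar \cite{FT} and Baldo \cite{Bal}. The surface tension is the distance between the wells in the degenerate metric with weight $2\sqrt W$. Bouchitt\'e \cite{Bou} treated scalar wells that depend on $x$. Vector-valued moving wells were studied by Cristoferi and Gravina \cite{CG} and by Cristoferi, Fonseca and Ganedi \cite{CFG}, for potentials with quadratic behavior near the wells.

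The work closest to ours is that of Cristoferi, Deutsch and Pignatelli \cite{CDP}. They prove compactness for bounded wells of bounded variation. They also find the $\Gamma$-limit when the wells are continuous, of class $W^{1,2}$, on each set of a piecewise $C^2$ partition of $\Omega$, and the potential satisfies a relative continuity condition and a doubling condition. Their argument has several substantial parts. Affine changes of variables bring the wells to fixed positions. Compactness is then obtained with Young measures, and the lower bound by blow-up and slicing. The upper bound uses a uniform estimate on the Euclidean length of geodesics, an approximation by piecewise $C^2$ sets adapted to the partition, and a gluing of profiles in tubular neighborhoods.

The purpose of this paper is to prove the same two theorems without any of these constructions. The proofs are as follows.

For \emph{compactness}, we apply a fixed cut-off function to $u_n-a$. The resulting scalar functions are bounded in $BV$, and they determine $u_n$ up to a vanishing error.

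For the \emph{liminf inequality}, we flatten the geodesic distance from a well, so that it becomes constant near both wells and near infinity. Its gradient is then supported in a compact set where the potential is positive. On such a set, continuity alone allows us to freeze the variable $x$ (Lemma \ref{lem:test}). The Gauss--Green formula on the two sides of an interface then gives the sharp bound.

For the \emph{limsup inequality}, we take a nonlinear function of the mollified characteristic functions of the phases, see \eqref{eq:ansatz}. At scale $\e$, almost every point of the interface sees two half-spaces, and there this function is a prescribed one-dimensional profile. An application of Fubini's theorem (Lemma \ref{lem:average}) turns this pointwise information into a bound on the total energy. Only finitely many profiles are used before $\e$ is sent to zero, so their lengths play no role.

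Several of the ideas involved are classical. Composing $u_n$ with a geodesic distance, and the reparametrization in Lemma \ref{lem:profile}, come from \cite{Mod,Ste,FT,Bal}. Estimating the trace of such a composition by the bulk energy is familiar from problems with boundary terms \cite{Mod2,ORS}. The idea of getting sharp upper bounds by mollifying the $BV$ limit itself, with no regularization of its jump set, is due to Conti and De Lellis \cite{CDL} and to Poliakovsky \cite{Pol1,Pol2,Pol3}. Their results concern energy densities of class at least $C^1$, and we do not use them. Here the density is only piecewise continuous, and we compensate by making the approximating functions exactly equal to the wells away from the interface.

Our proofs use only textbook facts on Sobolev and $BV$ functions, which are listed in Section \ref{sec:prelim}. The estimate on the length of geodesics in \cite{CDP} is of independent interest. We neither use it nor reprove it.

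\section{Assumptions and main results}

Let $N,M\ge1$, and let $\Omega\subset\R^N$ be open and bounded, with Lipschitz boundary. The \emph{structural} assumptions on $W\colon\Omega\times\R^M\to[0,\infty)$ are those of \cite{CDP}. Conditions involving $x$ are required for a.e.\ $x\in\Omega$.
\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
\item\label{H1} $W$ is measurable in the first variable and continuous in the second.
\item\label{H2} The zero set of $W(x,\cdot)$ is $\{a(x),b(x)\}$, where $a,b\in BV(\Omega;\R^M)\cap L^\infty(\Omega;\R^M)$.
\item\label{H3} $|a(x)-b(x)|\ge\delta$ for a constant $\delta>0$.
\item\label{H4} For a constant $C_1>0$ and a continuous non-decreasing $f\colon[0,\infty)\to[0,\infty)$ whose zero set is $\{0\}$,
\[
C_1^{-1}f\big(\operatorname{dist}(p,\{a(x),b(x)\})\big)\le W(x,p)\le C_1f\big(\operatorname{dist}(p,\{a(x),b(x)\})\big)\quad\text{for all }p\in\R^M.
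\]
\item\label{H5} For a constant $C_2>0$, we have $W(x,p)\ge|p|/C_2$ whenever $|p|\ge C_2$.
\end{enumerate}
For the $\Gamma$-limit we add a single \emph{regularity} assumption.
\begin{enumerate}[label=(H6$'$),ref=(H6$'$)]
\item\label{H6} Up to a null set, $\Omega$ is the disjoint union of sets of finite perimeter $\Omega_1,\dots,\Omega_k$, and
\[
W(x,\cdot)=W_i(x,\cdot),\qquad a(x)=a_i(x),\qquad b(x)=b_i(x)\qquad\text{for }x\in\Omega_i,
\]
where $W_i\in C^0(\overline\Omega\times\R^M;[0,\infty))$ and $a_i,b_i\in W^{1,2}(\Omega;\R^M)\cap C^0(\overline\Omega;\R^M)$.
\end{enumerate}

\begin{remark}\label{rem:compare}
Assumption (H6) of \cite{CDP} consists of \ref{H6} and two more requirements: the $\Omega_i$ are Lipschitz domains forming an admissible piecewise $C^2$ partition, and $a_i\ne a_j$, $a_i\ne b_j$ on $\partial\Omega_i\cap\partial\Omega_j$ for $i\neq j$. That paper also assumes (H7), a relative continuity of $W_i$ with respect to $x$ after an affine change of variables, and (H8), the inequality $f(2t)\le C_3f(t)$. None of these further conditions is needed here.
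\end{remark}

\begin{definition}
The functional $\F_\e$ is given by \eqref{eq:energy} on $W^{1,2}(\Omega;\R^M)$, and equals $+\infty$ on the rest of $L^1(\Omega;\R^M)$. We write $BV(\Omega;\{a,b\})$ for the set of $u\in BV(\Omega;\R^M)$ with $u(x)\in\{a(x),b(x)\}$ almost everywhere.
\end{definition}

\begin{definition}\label{def:limit}
Assume \ref{H6}. For $x\in\overline\Omega$ and $p,q\in\R^M$, let
\begin{align*}
d_i(x;p,q)&\coloneqq\inf\left\{\int_{-1}^12\sqrt{W_i(x,\gamma)}\,|\gamma'|\dd t:\gamma\in W^{1,1}((-1,1);\R^M),\ \gamma(-1)=p,\ \gamma(1)=q\right\},\\
d_{ij}(x;p,q)&\coloneqq\inf_{r\in\R^M}\big[d_i(x;p,r)+d_j(x;r,q)\big].
\end{align*}
By the triangle inequality, $d_{ii}=d_i$. Set $d_W\coloneqq d_i$ at the points where $\Omega_i$ has density one, and $d_W\coloneqq d_{ij}$ on $\partial^*\Omega_i\cap\partial^*\Omega_j$ for $i<j$. This defines $d_W$ at $\hno$-a.e.\ point of $\Omega$, see \ref{P3} below. The limiting functional is
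\[
\F_\infty(u)\coloneqq\int_{J_u\cap\Omega}d_W(x;u^-(x),u^+(x))\dd\hno(x)\qquad\text{for }u\in BV(\Omega;\{a,b\}),
\]
and $\F_\infty\coloneqq+\infty$ on the rest of $L^1(\Omega;\R^M)$. Here $J_u$ is the jump set and $u^\pm$ are the one-sided limits. On $\partial^*\Omega_i\cap\partial^*\Omega_j$ with $i<j$, the limit from the side of $\Omega_i$ is $u^-$.
\end{definition}

\begin{remark}\label{rem:same}
A Lipschitz domain and its complement both have positive lower density at every boundary point. Thus, if the $\Omega_i$ are Lipschitz domains, a point of density one for $\Omega_i$ lies in $\Omega_i$, and a point of $\partial^*\Omega_i\cap\partial^*\Omega_j$ lies on $\partial\Omega_i\cap\partial\Omega_j$ and in no other $\overline{\Omega_l}$. So $\F_\infty$ is the functional of \cite{CDP} in that case.
\end{remark}

Throughout the paper, $\{\e_n\}_n$ is an arbitrary sequence of positive numbers tending to zero.

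\begin{theorem}\label{thm:compactness}
Under \ref{H1}--\ref{H5}, every sequence $\{u_n\}_n\subset L^1(\Omega;\R^M)$ with $\sup_n\F_{\e_n}(u_n)<\infty$ has a subsequence converging in $L^1(\Omega;\R^M)$ to an element of $BV(\Omega;\{a,b\})$.
\end{theorem}

\begin{theorem}\label{thm:Gamma}
Under \ref{H1}--\ref{H5} and \ref{H6}, the functionals $\F_{\e_n}$ $\Gamma$-converge to $\F_\infty$ in $L^1(\Omega;\R^M)$.
\end{theorem}

Theorem \ref{thm:compactness} is the compactness theorem of \cite{CDP}. By Remarks \ref{rem:compare} and \ref{rem:same}, Theorem \ref{thm:Gamma} contains the $\Gamma$-convergence theorem of \cite{CDP}. Its two halves are Theorems \ref{thm:liminf} and \ref{thm:limsup}.

\section{Preliminaries}\label{sec:prelim}

We write $B(x,r)$ for open balls, $B_r\coloneqq B(0,r)$, and $|\cdot|$ for the Euclidean norm of vectors and matrices. The constant $C$ may change from line to line, but never depends on $\e$ or $n$. The following standard facts can be found in \cite[Chapters 3 and 4]{AFP}.

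\subsection{Functions of bounded variation}
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{P1} The total variation on an open set is lower semicontinuous under $L^1_{\rm loc}$ convergence. Bounded subsets of $BV(\Omega)$ are relatively compact in $L^1(\Omega)$. Each $v\in BV(\Omega;\R^M)$ is the $L^1$ limit of smooth maps $v^j$ with $\int_\Omega|\nabla v^j|\dd x\to|Dv|(\Omega)$. Lipschitz functions of $BV$ maps and products of bounded $BV$ functions belong to $BV$. The extension by zero of $v\in BV(\Omega)$ belongs to $BV(\R^N)$.
\item\label{P2} Let $\rho\ge0$ be a mollifier supported in $\overline{B_r}$, and $\rho_\e\coloneqq\e^{-N}\rho(\cdot/\e)$. If $v\in BV(\R^N)$, then $\rho_\e*v\to v$ in $L^1(\R^N)$, and
\[
\int_{B(x,\e)}|\rho_\e*v-v|\dd x'\le r\e\,|Dv|\big(B(x,(r+1)\e)\big)\qquad\text{for all }x\in\R^N.
\]
\end{enumerate}

\subsection{Sets of finite perimeter}
Let $E$ have finite perimeter in $\R^N$, with reduced boundary $\partial^*E$ and outer normal $\nu_E$.
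\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*),start=3]
\item\label{P3} We have $|D\ca_E|=\hno\restr\partial^*E$. For $y\in\partial^*E$, the sets $(E-y)/\e$ converge in $L^1_{\rm loc}$ to the half-space $\{z\cdot\nu_E(y)<0\}$ as $\e\to0$. Given a finite partition of $\R^N$ into sets of finite perimeter, $\hno$-a.e.\ point either has density one for one of the sets, or lies on the reduced boundaries of exactly two of them. In the second case the two normals are opposite, and all the other sets have density zero \cite[Theorems 3.59 and 4.17]{AFP}.
\item\label{P4} If $v\in W^{1,2}(\Omega;\R^M)$, then $\hno$-a.e.\ $x\in\Omega$ is a Lebesgue point of $v$, with Lebesgue value $\tilde v(x)$. For bounded Lipschitz $\varphi\colon\R^M\to\R$ and $\xi\in C^1_c(\Omega;\R^N)$,
\[
\int_{\partial^*E}\varphi(\tilde v)\,\xi\cdot\nu_E\dd\hno=\int_E\big[\nabla(\varphi\circ v)\cdot\xi+\varphi(v)\Div\xi\big]\dd x .
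\]
This is the Gauss--Green formula applied to the mollifications of $\varphi\circ v$, which converge boundedly to $\varphi(\tilde v)$ at the Lebesgue points of $v$.
\end{enumerate}

\section{Technical results}

In Subsections \ref{sec:phases} and \ref{sec:distance} we assume \ref{H1}--\ref{H5} and \ref{H6}. Let $S_i$ be the set of points of $\overline\Omega$ all of whose neighborhoods meet $\Omega_i$ in positive measure. By continuity, the inequalities in \ref{H4} and \ref{H5} hold for $W_i,a_i,b_i$ at \emph{every} $x\in S_i$. In particular, for such $x$ the zeros of $W_i(x,\cdot)$ are exactly $a_i(x)$ and $b_i(x)$.

\subsection{The limiting energy in terms of phases}\label{sec:phases}

Fix $u\in BV(\Omega;\{a,b\})$. By \ref{H3}, the characteristic function of $\{u=a\}$ is $(1-|u-a|/\delta)^+$, which belongs to $BV(\Omega)$. By \ref{P1}, the \emph{phases}
\[
E_0\coloneqq\R^N\setminus\Omega,\qquad E_{2i-1}\coloneqq\Omega_i\cap\{u=a\},\qquad E_{2i}\coloneqq\Omega_i\cap\{u=b\}\qquad(1\le i\le k)
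\]
form a partition of $\R^N$ into sets of finite perimeter. Let $\chi_\alpha\coloneqq\ca_{E_\alpha}$. For $\alpha\ge1$, set $i(\alpha)\coloneqq\lceil\alpha/2\rceil$ and $V_\alpha\coloneqq W_{i(\alpha)}$, and let $z_{2i-1}\coloneqq a_i$, $z_{2i}\coloneqq b_i$. Thus $u=z_\alpha$ and $W=V_\alpha$ on $E_\alpha$. For $0\le\alpha<\beta$, define
\[
\Sigma_{\alpha\beta}\coloneqq\partial^*E_\alpha\cap\partial^*E_\beta,\qquad\mu\coloneqq\sum_{0\le\alpha<\beta}\hno\restr\Sigma_{\alpha\beta}.
\]
By \ref{P3}, the sets $\Sigma_{\alpha\beta}$ are pairwise disjoint, $\mu$ is finite, and $|D\chi_\alpha|\le\mu$. Moreover,
\[
\Sigma_{0\beta}\subset\partial\Omega\cap S_{i(\beta)},\qquad\Sigma_{\alpha\beta}\subset\Omega\cap S_{i(\alpha)}\cap S_{i(\beta)}\quad\text{for }\alpha\ge1,
\]
since the Lipschitz set $\Omega$ has density one at no boundary point. For $1\le\alpha<\beta$, let
\[
\sigma_{\alpha\beta}(x)\coloneqq d_{i(\alpha)i(\beta)}(x;z_\alpha(x),z_\beta(x)).
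\]

\begin{lemma}\label{lem:phases}
The functions $\sigma_{\alpha\beta}$ are upper semicontinuous on $\overline\Omega$, and
\[
\F_\infty(u)=\sum_{1\le\alpha<\beta}\int_{\Sigma_{\alpha\beta}}\sigma_{\alpha\beta}\dd\mu .
\]
\end{lemma}

\begin{proof}
Write each competitor for $d_i(x;p,q)$ as the affine path from $p$ to $q$ plus a function in $W^{1,1}_0$. This exhibits $d_i$ as an infimum of continuous functions of $(x,p,q)$. Hence $d_i$, $d_{ij}$ and $\sigma_{\alpha\beta}$ are upper semicontinuous.

A point of $\Omega$ of density one for some $E_\alpha$ is not in $J_u$, because $z_\alpha$ is continuous. By \ref{P3}, $\hno$-almost every other point $x\in\Omega$ lies in some $\Sigma_{\alpha\beta}$ with $\alpha\ge1$. There the one-sided limits of $u$ are $z_\alpha(x)$ and $z_\beta(x)$. If they agree, then $x\notin J_u$ and $\sigma_{\alpha\beta}(x)=0$. Otherwise $x\in J_u$. In that case $\Omega_{i(\alpha)}$ has density one at $x$ if $i(\alpha)=i(\beta)$, and $x\in\partial^*\Omega_{i(\alpha)}\cap\partial^*\Omega_{i(\beta)}$ if $i(\alpha)<i(\beta)$, up to an $\hno$-null set. Either way, $d_W(x;u^-(x),u^+(x))=\sigma_{\alpha\beta}(x)$.
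\end{proof}

\subsection{Properties of the geodesic distance}\label{sec:distance}

The first lemma supplies the test functions for the lower bound. Although they are built from the potential at one point, they can be used in a whole neighborhood of it.

\begin{lemma}\label{lem:test}
Let $x_0\in S_i\cap\Omega$, $z\in\{a_i(x_0),b_i(x_0)\}$, $T\ge0$ and $\eta>0$. There are an open neighborhood $U\subset\Omega$ of $x_0$ and a Lipschitz function $\varphi\colon\R^M\to[0,T]$, vanishing near $z$, such that
\begin{equation}\label{eq:test1}
\varphi(p)\ge\min\{d_i(x_0;z,p),T\}-\eta\qquad\text{for all }p\in\R^M,
\end{equation}
and, for every $v\in W^{1,2}(\Omega;\R^M)$,
\begin{equation}\label{eq:test2}
|\nabla(\varphi\circ v)|\le2\sqrt{W_i(x,v)}\,|\nabla v|\qquad\text{a.e.\ in }U.
\end{equation}
\end{lemma}

\begin{proof}
Let $D\coloneqq d_i(x_0;z,\cdot)$, and let $z'$ be the other zero of $W_i(x_0,\cdot)$. Comparison with segments gives
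\[
|D(p)-D(q)|\le|p-q|\max_{[p,q]}2\sqrt{W_i(x_0,\cdot)},
\]
and $D(p)\to\infty$ as $|p|\to\infty$ by \ref{H5}. Choose a continuous $\omega\colon\R\to[0,1)$, with compact support in $(0,T)\setminus\{D(z')\}$, such that $\int_0^T(1-\omega)\dd t\le\eta$. Define
\[
\varphi(p)\coloneqq\int_0^{D(p)}\omega(t)\dd t .
\]
Then $0\le\varphi\le T$, $\varphi$ vanishes near $z$, and \eqref{eq:test1} holds.

The set $K\coloneqq D^{-1}(\spt\omega)$ is compact and contains neither $z$ nor $z'$. So $W_i(x_0,\cdot)$ is bounded below on $K$ by a positive constant. Since $\max\omega<1$ and $W_i$ is uniformly continuous on $\overline\Omega\times K$, there is a neighborhood $U$ of $x_0$ such that
\[
\limsup_{q\to p}\frac{|\varphi(q)-\varphi(p)|}{|q-p|}\le2\,\omega(D(p))\sqrt{W_i(x_0,p)}\le2\sqrt{W_i(x,p)}\qquad\text{for all }x\in U,\ p\in\R^M.
\]
The middle term is bounded, so $\varphi$ is Lipschitz. Differentiating $\varphi\circ v$ along almost every line parallel to a coordinate axis gives \eqref{eq:test2}.
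\end{proof}

The second lemma supplies the profiles for the upper bound. Fix a smooth $h\colon\R\to[0,1]$ with
\[
h=0\ \text{ on }(-\infty,-1],\qquad h=1\ \text{ on }[0,\infty).
\]
Let $1\le\alpha<\beta$ and $y\in\Sigma_{\alpha\beta}$. For $Q\in W^{1,2}(\R;\R^M)$ with compact support, set
\begin{equation}\label{eq:profile}
\gamma(t)\coloneqq h(-t)z_\alpha(y)+h(t)z_\beta(y)+Q(t),
\end{equation}
\[
e_{\alpha\beta}(y,Q)\coloneqq\int_{-\infty}^0\big[V_\alpha(y,\gamma)+|\gamma'|^2\big]\dd t+\int_0^\infty\big[V_\beta(y,\gamma)+|\gamma'|^2\big]\dd t .
\]
If $L\ge1$ and $Q\in W^{1,2}_0((-L,L);\R^M)$, the integrands vanish for $|t|>L$. Hence $e_{\alpha\beta}$ is continuous on $\Sigma_{\alpha\beta}\times W^{1,2}_0((-L,L);\R^M)$, and bounded on bounded subsets.

\begin{lemma}\label{lem:profile}
There is a sequence $\{Q_l\}_{l\ge1}\subset C_c^\infty(\R;\R^M)$ such that
\[
\inf_le_{\alpha\beta}(y,Q_l)\le\sigma_{\alpha\beta}(y)\qquad\text{for all }1\le\alpha<\beta\text{ and }y\in\Sigma_{\alpha\beta}.
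\]
\end{lemma}

\begin{proof}
Take a sequence containing a dense subset of $W^{1,2}_0((-L,L);\R^M)$ for each integer $L\ge1$. By continuity, it is enough to prove the inequality with the infimum taken over all compactly supported $Q\in W^{1,2}(\R;\R^M)$.

Let $V\ge0$ be continuous, let $c\colon[0,\ell]\to\R^M$ be a curve parametrized by arc length, and let $\tau>0$. Reparametrize $c$ by the time $t(s)\coloneqq\int_0^s(V(c)+\tau^2)^{-1/2}$. The new curve $\gamma$ is Lipschitz, is defined on a bounded interval, and satisfies $|\gamma'|^2=V(\gamma)+\tau^2$. Therefore
\[
\int\big[V(\gamma)+|\gamma'|^2\big]\dd t\le2\int_0^\ell\sqrt{V(c)+\tau^2}\dd s\le\int_0^\ell2\sqrt{V(c)}\dd s+2\tau\ell .
\]
Apply this to any curve from $z_\alpha(y)$ to a point $r$, with $V=V_\alpha(y,\cdot)$, and to any curve from $r$ to $z_\beta(y)$, with $V=V_\beta(y,\cdot)$. Join the two at $t=0$ and extend by constants. The result has the form \eqref{eq:profile}. To conclude, let $\tau\to0$ first, and then take the infimum over the two curves and over $r$.
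\end{proof}

\subsection{An averaging lemma}

The next lemma bounds an energy concentrated near a surface in terms of its blow-ups at scale $\e$. Here, and in Section \ref{sec:limsup}, $\e$ runs through the sequence $\{\e_n\}_n$.

\begin{lemma}\label{lem:average}
Let $\mu$ be a finite Radon measure on $\R^N$, let $R>0$, and let $g_\e\in L^1(\R^N)$ be non-negative functions with
\begin{equation}\label{eq:av1}
\int_{B(x,\e)}g_\e\dd x'\le C\e\,\mu(B(x,R\e))\qquad\text{for all }x\in\R^N.
\end{equation}
Suppose that for $\mu$-a.e.\ $y$ there are a unit vector $\nu$ and a function $G_y\in L^1(\R)$, with $y\mapsto\int_\R G_y\dd t$ measurable, such that
\begin{gather}
g_\e(y+\e z)\to G_y(z\cdot\nu)\quad\text{in }L^1_{\rm loc}(\R^N)\text{, as functions of }z,\label{eq:av2}\\
\liminf_{\e\to0}\e^{1-N}\mu(B(y+\e z,R\e))\ge\hno(B(z,R)\cap\nu^\perp)\quad\text{for all }z\in B_R.\label{eq:av3}
\end{gather}
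Then
\[
\limsup_{\e\to0}\frac1\e\int_{\R^N}g_\e\dd x\le\int_{\R^N}\int_\R G_y(t)\dd t\dd\mu(y).
\]
\end{lemma}

\begin{proof}
Let $\bar g_\e(x)$ be the average of $g_\e$ on $B(x,\e)$, and set
\[
q_\e(x)\coloneqq\frac{\bar g_\e(x)}{\e^{1-N}\mu(B(x,R\e))},
\]
with $0/0\coloneqq0$. By \eqref{eq:av1}, $0\le q_\e\le C$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\frac1\e\int g_\e\dd x=\frac1\e\int\bar g_\e\dd x=\frac1{\e^N}\int q_\e(x)\,\mu(B(x,R\e))\dd x=\int\int_{B_R}q_\e(y+\e z)\dd z\dd\mu(y).
\end{equation}
Fix $y$ for which \eqref{eq:av2} and \eqref{eq:av3} hold. Let $\bar G(t)$ be the average of $G_y(t+w\cdot\nu)$ over $w\in B_1$, and let $A(t)\coloneqq\hno(B_R\cap\{w\cdot\nu=t\})$. For $z\in B_R$, the right-hand side of \eqref{eq:av3} equals $A(z\cdot\nu)>0$, and $\bar g_\e(y+\e z)\to\bar G(z\cdot\nu)$ by \eqref{eq:av2}. Since $q_\e$ is bounded, Fatou's lemma gives
\[
\limsup_{\e\to0}\int_{B_R}q_\e(y+\e z)\dd z\le\int_{B_R}\frac{\bar G(z\cdot\nu)}{A(z\cdot\nu)}\dd z=\int_{-R}^R\bar G\dd t\le\int_\R G_y\dd t .
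\]
A second application of Fatou's lemma, in \eqref{eq:fubini}, finishes the proof.
\end{proof}

\section{Compactness}

In this section only \ref{H1}--\ref{H5} are assumed.

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
Take $\psi\in C_c^\infty(B_{\delta/2};[0,1])$, a function on $\R^M$, with $\psi=1$ on $B_{\delta/4}$. Set
\[
\theta_n\coloneqq\psi(u_n-a),\qquad r_n\coloneqq\min\{|u_n-a|,|u_n-b|\}.
\]

\textbf{Step 1: A bound in $BV$.}
Approximate $a$ by smooth maps as in \ref{P1}, converging also almost everywhere. The chain rule, dominated convergence and lower semicontinuity give
\[
|D\theta_n|(\Omega)\le\int_\Omega|(\nabla\psi)(u_n-a)|\,|\nabla u_n|\dd x+\|\nabla\psi\|_\infty|Da|(\Omega).
\]
Where $(\nabla\psi)(u_n-a)\ne0$, we have $r_n\ge\delta/4$ by \ref{H3}, and so $W(x,u_n)\ge f(\delta/4)/C_1$. The integral is therefore at most
\[
C\int_\Omega2\sqrt{W(x,u_n)}\,|\nabla u_n|\dd x\le C\F_{\e_n}(u_n).
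\]
Thus a subsequence of $\{\theta_n\}_n$ converges in $L^1(\Omega)$ to some $\theta\in BV(\Omega;[0,1])$.

\medskip
\textbf{Step 2: Convergence of $\{u_n\}_n$.}
For each $t\in(0,\delta/4)$ there is a constant $C_t$ such that
\begin{equation}\label{eq:pointwise}
|u_n-\theta_na-(1-\theta_n)b|+\theta_n(1-\theta_n)\le t+C_tW(x,u_n)\qquad\text{a.e.\ in }\Omega.
\end{equation}
Indeed, where $r_n\le t$, the value of $\theta_n$ is $1$ or $0$ according to whether $a$ or $b$ is the nearer well, and the left-hand side equals $r_n$. Where $r_n>t$, we have $W(x,u_n)\ge f(t)/C_1$ by \ref{H4}, while the left-hand side is at most $C+C_2W(x,u_n)$ by \ref{H5}.

Since $\int_\Omega W(x,u_n)\dd x\le C\e_n$, we may integrate \eqref{eq:pointwise} and let $n\to\infty$ and then $t\to0$. We find that $\theta\in\{0,1\}$ almost everywhere, and that $u_n\to\theta a+(1-\theta)b$ in $L^1(\Omega;\R^M)$. The limit belongs to $BV(\Omega;\{a,b\})$ by \ref{P1}.
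\end{proof}

\section{Liminf inequality}

\begin{theorem}\label{thm:liminf}
Assume \ref{H1}--\ref{H5} and \ref{H6}. If $u_n\to u$ in $L^1(\Omega;\R^M)$, then
\[
\F_\infty(u)\le\liminf_{n\to\infty}\F_{\e_n}(u_n).
\]
\end{theorem}

\begin{proof}
\textbf{Step 0: The setup.}
We may assume that the energies are finite and converge to a finite limit. Then $u\in BV(\Omega;\{a,b\})$ by Theorem \ref{thm:compactness}, and we use the notation of Subsection \ref{sec:phases}. Along a subsequence, the measures
\[
\lambda_n\coloneqq\Big[\frac1{\e_n}W(x,u_n)+\e_n|\nabla u_n|^2\Big]\dd x
\]
converge weakly$^*$ in $\Omega$ to a measure $\lambda$, and $\lambda(\Omega)\le\lim_n\F_{\e_n}(u_n)$.

Fix $\eta>0$, $1\le\alpha<\beta$ and $x_0\in\Sigma_{\alpha\beta}$, and let $T\coloneqq\sigma_{\alpha\beta}(x_0)$. For $\kappa\in\{\alpha,\beta\}$, let $\varphi_\kappa$ be given by Lemma \ref{lem:test} with $i=i(\kappa)$ and $z=z_\kappa(x_0)$. By \eqref{eq:test1} and the definition of $\sigma_{\alpha\beta}$,
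\begin{equation}\label{eq:sum}
\varphi_\alpha(p)+\varphi_\beta(p)\ge T-2\eta\qquad\text{for all }p\in\R^M.
\end{equation}
Choose an open neighborhood $U\subset\Omega$ of $x_0$ on which \eqref{eq:test2} holds for both functions, $\varphi_\kappa\circ z_\kappa=0$ for $\kappa\in\{\alpha,\beta\}$, and $\sigma_{\alpha\beta}\le T+\eta$. This is possible by the continuity of $z_\kappa$ and by Lemma \ref{lem:phases}.

\medskip
\textbf{Step 1: The bulk energy controls the traces.}
Let $\kappa\in\{\alpha,\beta\}$ and $\xi\in C^1_c(U;\R^N)$. On $E_\kappa\cap U$, we have $\varphi_\kappa(u_n)\to\varphi_\kappa(z_\kappa)=0$ in $L^1$. On the same set, $|\nabla(\varphi_\kappa\circ u_n)|$ is at most the density of $\lambda_n$, by \eqref{eq:test2} and Young's inequality. Thus \ref{P4} yields
\begin{equation}\label{eq:trace}
\left|\int_{\partial^*E_\kappa}\varphi_\kappa(\tilde u_n)\,\xi\cdot\nu_{E_\kappa}\dd\hno\right|\le\int_{E_\kappa}|\xi|\dd\lambda_n+o(1)\qquad\text{as }n\to\infty.
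\end{equation}

\medskip
\textbf{Step 2: Lower bound.}
Let $B\subset\Sigma_{\alpha\beta}\cap U$ be a Borel set, and let $\xi_0\coloneqq\ca_B\nu_{E_\alpha}=-\ca_B\nu_{E_\beta}$. Using \eqref{eq:sum}, then \eqref{eq:trace} and $0\le\varphi_\kappa\le T$, we get
\begin{align*}
(T-2\eta)\mu(B)&\le\int_{\partial^*E_\alpha}\varphi_\alpha(\tilde u_n)\,\xi_0\cdot\nu_{E_\alpha}\dd\hno-\int_{\partial^*E_\beta}\varphi_\beta(\tilde u_n)\,\xi_0\cdot\nu_{E_\beta}\dd\hno\\
&\le\int_U|\xi|\dd\lambda_n+2T\int_U|\xi-\xi_0|\dd\mu+o(1).
\end{align*}
Let $n\to\infty$, and then let $\xi\to\xi_0$ in $L^1(U,\lambda+\mu)$. This gives
\[
\lambda(B)\ge(T-2\eta)\mu(B)\ge\int_B(\sigma_{\alpha\beta}-3\eta)\dd\mu .
\]
Countably many such neighborhoods $U$ cover $\Sigma_{\alpha\beta}$, so $\Sigma_{\alpha\beta}$ is a countable disjoint union of sets $B$ as above. Summing over these sets and over $\alpha<\beta$, and using Lemma \ref{lem:phases}, we obtain $\lambda(\Omega)\ge\F_\infty(u)-3\eta\,\mu(\Omega)$. The theorem follows as $\eta\to0$.
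\end{proof}

\section{Limsup inequality}\label{sec:limsup}

\begin{theorem}\label{thm:limsup}
Assume \ref{H1}--\ref{H5} and \ref{H6}. Every $u\in L^1(\Omega;\R^M)$ is the $L^1$ limit of a sequence $\{u_n\}_n$ with
\[
\limsup_{n\to\infty}\F_{\e_n}(u_n)\le\F_\infty(u).
\]
\end{theorem}

\begin{proof}
\textbf{Step 0: The setup.}
Only the case $u\in BV(\Omega;\{a,b\})$ needs a proof, and we use the notation of Subsections \ref{sec:phases} and \ref{sec:distance}. Let
\[
\F''(u)\coloneqq\inf\Big\{\limsup_{n\to\infty}\F_{\e_n}(v_n):v_n\to u\text{ in }L^1(\Omega;\R^M)\Big\}.
\]
The infimum is attained, by a diagonal argument, so it suffices to show that $\F''(u)\le\F_\infty(u)$. In Steps 1--3 we prove that, for all $P_1,\dots,P_{2k}\in C_c^\infty(\Omega\times\R;\R^M)$,
\begin{equation}\label{eq:claim}
\F''(u)\le\sum_{1\le\alpha<\beta}\int_{\Sigma_{\alpha\beta}}e_{\alpha\beta}\big(y,P_\alpha(y,-\,\cdot)+P_\beta(y,\cdot)\big)\dd\mu(y).
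\end{equation}
In Step 4 we choose the $P_\alpha$.

\medskip
\textbf{Step 1: The approximating functions.}
Take $L\ge1$ such that all the $P_\alpha(x,t)$ vanish for $|t|\ge L$. Let $\rho$ be a radial mollifier with $\{\rho>0\}=B_{L+1}$, and set
\[
s^\alpha_\e\coloneqq\rho_\e*\chi_\alpha,\qquad\Theta(t)\coloneqq\int_{\{w_1<t\}}\rho(w)\dd w .
\]
For every unit vector $\nu$, the convolution of $\rho$ with the characteristic function of $\{z\cdot\nu>0\}$ is $\Theta(z\cdot\nu)$. Moreover, $\Theta$ is a smooth diffeomorphism from $(-L-1,L+1)$ onto $(0,1)$. The function $h(t)z_\alpha(x)+P_\alpha(x,t)$ equals $0$ for $t\le-L$ and $z_\alpha(x)$ for $t\ge L$. Hence, for $\alpha\geq 1$, the identity
\[
\Phi_\alpha(x,\Theta(t))=h(t)z_\alpha(x)+P_\alpha(x,t)\qquad(x\in\overline\Omega,\ t\in\R)
\]
defines $\Phi_\alpha$ on $\overline\Omega\times[0,1]$. It has the form $\Phi_\alpha(x,s)=\hat h(s)z_\alpha(x)+\hat P_\alpha(x,s)$, with $\hat h$ and $\hat P_\alpha$ smooth up to the boundary. With $c\coloneqq\Theta(-L)=1-\Theta(L)>0$,
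\begin{equation}\label{eq:flat}
\Phi_\alpha(x,s)=0\ \text{ for }s\le c,\qquad\Phi_\alpha(x,s)=z_\alpha(x)\ \text{ for }s\ge1-c .
\end{equation}
We define
\begin{equation}\label{eq:ansatz}
u_\e(x)\coloneqq\sum_{\alpha=1}^{2k}\Phi_\alpha\big(x,s_\e^\alpha(x)\big).
\end{equation}
These functions are uniformly bounded and belong to $W^{1,2}(\Omega;\R^M)$. Their gradients are $\nabla u_\e=X_\e+\e^{-1}Y_\e$, where
\[
X_\e\coloneqq\sum_{\alpha\ge1}(\nabla_x\Phi_\alpha)(x,s^\alpha_\e),\qquad Y_\e\coloneqq\sum_{\alpha\ge1}(\partial_s\Phi_\alpha)(x,s_\e^\alpha)\otimes\e\nabla s^\alpha_\e .
\]
We have $|Y_\e|\le C$ and $|X_\e|\le C+\sum_\alpha|\nabla z_\alpha|\in L^2(\Omega)$. Let $g_\e\coloneqq W(x,u_\e)+|Y_\e|^2$ in $\Omega$, and $g_\e\coloneqq0$ outside. By the triangle inequality in $L^2$,
\begin{equation}\label{eq:reduce}
\F_\e(u_\e)^{1/2}\le\Big(\frac1\e\int_{\R^N}g_\e\dd x\Big)^{1/2}+C\e^{1/2}.
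\end{equation}

\medskip
\textbf{Step 2: A uniform estimate.}
We have
\begin{equation}\label{eq:dominate}
|u_\e-u|+g_\e\le C\sum_{\alpha\ge1}|s^\alpha_\e-\chi_\alpha|\qquad\text{a.e.\ in }\Omega.
\end{equation}
Indeed, the left-hand side is uniformly bounded. Where the sum is less than $c$, property \eqref{eq:flat} gives $u_\e=u$ and $Y_\e=0$, so the left-hand side is zero. By \eqref{eq:dominate}, \ref{P2} and $|D\chi_\alpha|\le\mu$, we get that $u_\e\to u$ in $L^1(\Omega;\R^M)$, and that \eqref{eq:av1} holds with $R\coloneqq L+2$.

\medskip
\textbf{Step 3: Blow-up.}
Let $0\le\alpha<\beta$ and $y\in\Sigma_{\alpha\beta}$, and set $\nu\coloneqq-\nu_{E_\beta}(y)$. By \ref{P3}, as functions of $z$ in $L^1_{\rm loc}(\R^N)$,
\begin{equation}\label{eq:blowup}
\chi_\beta(y+\e z)\to\ca_{\{z\cdot\nu>0\}},\qquad\chi_\alpha(y+\e z)\to\ca_{\{z\cdot\nu<0\}},\qquad\chi_\kappa(y+\e z)\to0\quad(\kappa\ne\alpha,\beta).
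\end{equation}
Since $\mu\ge|D\chi_\beta|$, lower semicontinuity of the total variation gives \eqref{eq:av3}.

Convolving \eqref{eq:blowup} with $\rho$, we see that $s_\e^\beta(y+\e z)$, $s^\alpha_\e(y+\e z)$ and $s_\e^\kappa(y+\e z)$ converge in $C^1_{\rm loc}$ to $\Theta(z\cdot\nu)$, $\Theta(-z\cdot\nu)$ and $0$, respectively. Let
\[
\gamma_y(t)\coloneqq\Phi_\alpha(y,\Theta(-t))+\Phi_\beta(y,\Theta(t)),
\]
with $\Phi_0\coloneqq0$. Since $\Phi_\kappa$ and $\partial_s\Phi_\kappa$ are continuous,
\[
u_\e(y+\e z)-\gamma_y(z\cdot\nu)\to0,\qquad Y_\e(y+\e z)-\gamma_y'(z\cdot\nu)\otimes\nu\to0,
\]
uniformly for $z$ in bounded sets with $y+\e z\in\Omega$. Now $g_\e=\sum_{\kappa\ge1}\chi_\kappa\,[V_\kappa(x,u_\e)+|Y_\e|^2]$, and the $V_\kappa$ are continuous. Together with \eqref{eq:blowup}, this proves \eqref{eq:av2} with
\[
G_y(t)\coloneqq\begin{cases}V_\beta(y,\gamma_y(t))+|\gamma_y'(t)|^2&\text{if }t>0,\\ V_\alpha(y,\gamma_y(t))+|\gamma_y'(t)|^2&\text{if }t<0\text{ and }\alpha\ge1,\\ 0&\text{if }t<0\text{ and }\alpha=0.\end{cases}
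\]
If $\alpha=0$, then $y\in\partial\Omega$ and $P_\beta(y,\cdot)=0$. So $\gamma_y(t)=h(t)z_\beta(y)=z_\beta(y)$ for $t>0$, and $G_y=0$. If $\alpha\ge1$, then $\gamma_y$ is the curve \eqref{eq:profile} with $Q(t)=P_\alpha(y,-t)+P_\beta(y,t)$, and $\int_\R G_y\dd t=e_{\alpha\beta}(y,Q)$. Lemma \ref{lem:average} and \eqref{eq:reduce} now give \eqref{eq:claim}.

\medskip
\textbf{Step 4: Choice of the profiles.}
Let $\{Q_l\}_l$ be the sequence of Lemma \ref{lem:profile}, and fix $m\ge1$. For $1\le\alpha<\beta$, split $\Sigma_{\alpha\beta}$ into disjoint Borel sets $K^1_{\alpha\beta},\dots,K^m_{\alpha\beta}$ such that
\[
e_{\alpha\beta}(y,Q_l)=\min_{l'\le m}e_{\alpha\beta}(y,Q_{l'})\qquad\text{for }y\in K^l_{\alpha\beta}.
\]
All these sets are contained in $\Omega$ and are pairwise disjoint. Choose $\zeta^{l,j}_{\alpha\beta}\in C_c^\infty(\Omega;[0,1])$ converging $\mu$-a.e.\ to the characteristic function of $K^l_{\alpha\beta}$ as $j\to\infty$. Apply \eqref{eq:claim} to
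\[
P^j_\beta(x,t)\coloneqq\sum_{1\le\alpha<\beta}\ \sum_{l=1}^m\zeta^{l,j}_{\alpha\beta}(x)\,Q_l(t),\qquad\beta=1,\dots,2k.
\]
The functions $P^j_\beta(y,\cdot)$ range in a bounded subset of the span of $Q_1,\dots,Q_m$. For $\mu$-a.e.\ $y\in K^l_{\alpha\beta}$, we have $P^j_\alpha(y,\cdot)\to0$ and $P^j_\beta(y,\cdot)\to Q_l$. By dominated convergence,
\[
\F''(u)\le\sum_{1\le\alpha<\beta}\int_{\Sigma_{\alpha\beta}}\min_{l\le m}e_{\alpha\beta}(y,Q_l)\dd\mu(y).
\]
The integrands are bounded and decrease with $m$. Letting $m\to\infty$, and using Lemmas \ref{lem:profile} and \ref{lem:phases}, we conclude that $\F''(u)\le\F_\infty(u)$.
\end{proof}

Theorems \ref{thm:liminf} and \ref{thm:limsup} together prove Theorem \ref{thm:Gamma}.

\end{document}
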